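\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\s}{\operatorname{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{center}
{\Large\bf Separation of variables for non-diagonal open XXZ chains\\[2pt]
by reflecting one site:\\[4pt]
A short proof of the complete spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

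\begin{quote}\small
\textbf{Abstract}\quad
We consider the inhomogeneous open spin-1/2 XXZ chain with one non-diagonal and
one diagonal or triangular boundary matrix. Niccoli proved that an off-diagonal
generator of the reflection algebra separates the variables for this model, and
deduced the complete description and the simplicity of the transfer matrix
spectrum. We give a short proof of these results. The monodromy matrix of the
first $\N-1$ sites, with the last site as its auxiliary space, reverses the sign
of the last inhomogeneity. Up to a boundary matrix it is also a value of the
transfer matrix. These two facts give at once the separated basis and the action
of the transfer matrix on it. The proof uses no exchange relations between
generators, no fusion and no deformation to generic parameters. It yields the
left and right eigenstates and Sklyanin's measure under explicit conditions on
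the parameters.
\end{quote}

\tableofcontents

\section{Introduction}

The models studied here are the open spin-1/2 XXZ chains built from the 6-vertex
reflection algebra \cite{Che,Skl88}. If a boundary matrix is not diagonal, the
reference state of the algebraic Bethe ansatz is in general lost, and one turns
to Sklyanin's separation of variables (SOV) \cite{Skl95}. A functional version of
SOV for the open XXX chain was given in \cite{FSW}. Niccoli \cite{Nic} then
treated the XXZ chain with one non-diagonal and one diagonal or triangular
boundary matrix. He showed that the generator $\B(\lambda)$ is diagonalizable
with simple spectrum, and that its eigenbasis separates the spectral problem of
the transfer matrix $\T(\lambda)$. Consequently the eigenvalues of $\T(\lambda)$
are exactly the solutions of $\N$ quadratic equations, and each has a unique
eigenstate, with a factorized wave function.\footnote{These are Theorems 3.1, 5.1
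and 5.2 of \cite{Nic}. They were extended to two general boundaries by gauge
transformations in \cite{FKN}, and rewritten as a Baxter equation in \cite{KMN}.
See \cite{NT} for a recent use of the basis of \cite{Nic}.}

The proof in \cite{Nic} constructs the whole representation of the reflection
algebra in the $\B$-eigenbasis. It relies on the exchange relations between
generators and on the quantum determinant, and it treats left and right states
separately. The simplest later proof known to us is that of Maillet and Niccoli
\cite{MN}, which also covers more general boundaries. There the transfer matrix
itself generates the basis, and the fusion relations give the separated
equations. However, the basis property comes from an asymptotic argument, with a
further rational limit in the XXZ case, and it is obtained for almost all values
of the parameters. That argument says nothing about $\B(\lambda)$. To identify the
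new basis with the $\B$-eigenbasis, \cite{MN} returns to the exchange relations
and to the earlier construction.\footnote{The quadratic equations were also
derived, as necessary conditions, in \cite{CYSW}. The counting argument for their
sufficiency in \cite{CYSW2} takes the non-degeneracy of the spectrum as an input.}

Our proof rests on one lemma about the last site of the chain. A covector with
last spin up reduces the eigenvalue problem of $\B(\lambda)$ to that of a shorter
chain. The reflection equation, read as a symmetry $\xi_\N\to-\xi_\N$, provides a
second eigencovector, and the eigenbasis follows by induction. The operator that
implements this symmetry is a value of $\T(\lambda)$, up to a triangular matrix
which acts on an up spin as a scalar. This is the separation of variables at the
last site, and any site can be moved to the last position. So a single step
replaces the exchange relations, the fusion relations and the genericity
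argument. From the literature we use only the Yang--Baxter equation, the
reflection equation and the commutativity of the transfer matrices.

Several ingredients have a history. Eigenfunctions of $\B$ for the non-compact
open $SL(2,\mathbb R)$ chain are built site by site in \cite{DKM}. In \cite{ABDK}
this is done with a reflection operator and an infinite-dimensional analogue of
the monodromy matrix, and our induction is a finite-dimensional counterpart of
that construction. The factorization of the transfer matrix at an inhomogeneity
goes back to Gaudin; for open chains see \cite{CYSW,SV,Vla}. Generating the basis
with transfer matrices is the idea of \cite{MN}. For closed chains of higher rank,
\cite{RV} combines it with a recursion on the rank and with the independence of
$\B$ from the twist eigenvalues. The final interpolation argument is common to
all SOV treatments. What is new, to our knowledge, is the derivation of the whole
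theorem from the one-site lemma.

The genericity condition printed in \cite{Nic} omits some exceptional parameter
values, at which the formulae of that paper are singular and its statements can
fail. We state the conditions in full. In Section~\ref{sec:hyp} we explain that
they are already used in \cite{Nic}, and we give counterexamples to the
uncorrected statements.

\section{Reflection algebra and the open XXZ chain}

\subsection{Spin-1/2 representations}

We write $\s(y)=\sinh y$ and $\rho(y)=\s(\eta+y)\s(\eta-y)$. The spectral
parameter $\lambda$ will often appear through
\[
u=\lambda-\eta/2,\qquad x=\cosh2\lambda,\qquad
w(\lambda)=\s(2\lambda-\eta)\s(2\lambda+\eta)=x^2-\cosh^2\eta .
\]
The $R$-matrix and the boundary matrices are
\begin{equation}
R(y)=\begin{pmatrix}\s(y+\eta)&0&0&0\\0&\s(y)&\s(\eta)&0\\
0&\s(\eta)&\s(y)&0\\0&0&0&\s(y+\eta)\end{pmatrix},\qquad
K_\pm(y)=\begin{pmatrix}k_\pm(y)&b_\pm\s(2y)\\ c_\pm\s(2y)&k_\pm(-y)\end{pmatrix},
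\end{equation}
where $k_\pm(y)=\s(\zeta_\pm+y)/\s(\zeta_\pm)$ and $b_\pm,c_\pm\in\mathbb
C$.\footnote{In \cite{Nic}, $b_\pm=\kappa_\pm e^{\tau_\pm}/\s(\zeta_\pm)$ and
$c_\pm=\kappa_\pm e^{-\tau_\pm}/\s(\zeta_\pm)$, the triangular matrices being
limits. The shifts by $\pm\eta/2$ in \eqref{U} and \eqref{T} are included there in
the definition of $K_\pm$.} Let $P$ be the permutation of two spaces and $\check
R=PR=RP$. One reads off
\begin{equation}\label{elem}
\begin{gathered}
R(0)=\s(\eta)P,\qquad R(y)R(-y)=\rho(y),\qquad
\sigma^y_0R_{0n}^{t_0}(-y-\eta)\sigma_0^y=-R_{0n}(y),\\
\sigma^yK_\pm^t(y)\sigma^y=K_\pm(-y),\qquad K_\pm(y)K_\pm(-y)=\det K_\pm(y).
\end{gathered}
\end{equation}
The quantum space is $(\mathbb C^2)^{\otimes\N}$, with local basis $\up,\dn$, and
the auxiliary space has label $0$. Given inhomogeneities $\xi_1,\dots,\xi_\N$, set
\begin{align}
M(\lambda)&=R_{0\N}(u-\xi_\N)\cdots R_{01}(u-\xi_1),\notag\\
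\hat M(\lambda)&=(-1)^\N\sigma_0^yM^{t_0}(-\lambda)\sigma_0^y
=R_{01}(u+\xi_1)\cdots R_{0\N}(u+\xi_\N).\label{Mhat}
\end{align}
The boundary monodromy matrices and the transfer matrix are
\begin{gather}
\U_-(\lambda)=M(\lambda)K_-(\lambda-\tfrac\eta2)\hat M(\lambda),\qquad
\U_+^{t_0}(\lambda)=M^{t_0}(\lambda)K_+^{t_0}(\lambda+\tfrac\eta2)\hat M^{t_0}(\lambda),
\label{U}\\
\T(\lambda)=\tr_0K_+(\lambda+\tfrac\eta2)\,\U_-(\lambda)
=\tr_0K_-(\lambda-\tfrac\eta2)\,\U_+(\lambda),\qquad
\U_\pm=\begin{pmatrix}\mathcal A_\pm&\B_\pm\\ \C_\pm&\mathcal D_\pm\end{pmatrix}.
\label{T}
\end{gather}
Besides the Yang--Baxter equation
$R_{12}(y-z)R_{13}(y)R_{23}(z)=R_{23}(z)R_{13}(y)R_{12}(y-z)$, we use the two
facts that make the model integrable \cite{Skl88}. For all values of the
parameters, $\U=\U_-$ satisfies the reflection equation
\begin{equation}\label{RE}
R_{12}(\lambda-\mu)\,\U_1(\lambda)R_{12}(\lambda+\mu-\eta)\,\U_2(\mu)
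=\U_2(\mu)R_{12}(\lambda+\mu-\eta)\,\U_1(\lambda)R_{12}(\lambda-\mu),
\end{equation}
and $[\T(\lambda),\T(\mu)]=0$.

An \emph{eigenvalue} of a commuting family means a joint eigenvalue, viewed as a
function of $\lambda$. As in \cite{Nic}, the spectrum is called \emph{simple} if
every joint eigenspace has dimension one.

\subsection{Elementary properties}

The facts in this subsection are standard, and we prove them for completeness.
Cancelling the factors in pairs by \eqref{elem} gives
\begin{equation}\label{inv}
\U_-(\tfrac\eta2+y)\,\U_-(\tfrac\eta2-y)=\det K_-(y)\prod_{m=1}^\N\rho(y-\xi_m)\rho(y+\xi_m).
\end{equation}
We shall use twice the addition formula
\begin{equation}\label{add}
\s(p+q)\s(r)=\s(p)\s(r+q)+\s(q)\s(r-p).
\end{equation}

\begin{lemma}\label{lem:sym}
\textsf{I)} Conjugation by $\prod_n\sigma_n^x$ turns $\C_\pm$ and $\T$ into the
operators $\B_\pm$ and $\T$ of the chain with $(\zeta_\pm,b_\pm,c_\pm)$ replaced by
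$(-\zeta_\pm,c_\pm,b_\pm)$.

\textsf{II)} Let a tilde denote the chain with its sites in reverse order, each
$\xi_n$ replaced by $-\xi_n$, and $K_+$ and $K_-$ exchanged. Then
$\B_+(\lambda)=-\tilde\B_-(-\lambda)$ and $\T(\lambda)=\tilde\T(-\lambda)$.
\end{lemma}

\begin{proof}
The matrix $R$ commutes with $\sigma^x\otimes\sigma^x$, and conjugating $K_\pm$ by
$\sigma^x$ changes its parameters as stated. This gives \textsf{I)}. The tilde
exchanges $M$ and $\hat M$, so \eqref{elem} and \eqref{Mhat} give
$\U_+^{t_0}(\lambda)=\sigma_0^y\,\tilde\U_-(-\lambda)\sigma^y_0$. Its lower left
entry, and its trace against $K_-^t(\lambda-\eta/2)$, give \textsf{II)}.
\end{proof}

Let $\F$ be the set of functions $F(\lambda)+w(\lambda)p(x)$, where $p$ is a
polynomial of degree less than $\N$ and\footnote{This is the class of functions of
\cite{Nic}, with the leading coefficient fixed as it is there. The first term of
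$F$ includes a factor $(-1)^\N$ that is missing in \cite{Nic} and present in
\cite{KMN}.}
\begin{align}
F(\lambda)={}&(x+\cosh\eta)\prod_{n=1}^\N\rho(\xi_n)
+(x-\cosh\eta)\coth\zeta_+\coth\zeta_-\prod_{n=1}^\N\bigl(-\rho(\tfrac{i\pi}2-\xi_n)\bigr)\notag\\
&+2^{-\N}(b_+c_-+c_+b_-)\,w(\lambda)\,x^\N .
\end{align}

\begin{lemma}\label{lem:form}
$\T(\lambda)-F(\lambda)$ equals $w(\lambda)$ times an operator-valued polynomial in
$x$ of degree less than $\N$. In particular $\T$ is even, and all its eigenvalues
lie in $\F$.
\end{lemma}

\begin{proof}
\emph{Parity.} For a $2\times2$ matrix $X$ put
\[
v(X)=(X_{12},-X_{11},X_{22},-X_{21})^t,\qquad \bar v(X)=(X_{21},-X_{11},X_{22},-X_{12}).
\]
Then $v(X)$ lists the entries of $-iX\sigma^y$, and $\tr XX'=\bar v(X)v(X')$. Let
$v_-(\lambda)=v(K_-(\lambda-\eta/2))$ and $\bar v_+(\lambda)=\bar
v(K_+(\lambda+\eta/2))$. With two auxiliary spaces $a,b$, formula \eqref{Mhat} gives
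\[
\T(\lambda)=(-1)^\N\,\bar v_+(\lambda)M_a(\lambda)M_b(-\lambda)v_-(\lambda).
\]
Moreover,
\[
\check R(2\lambda)v_-(\lambda)=-\s(2\lambda-\eta)v_-(-\lambda),\qquad
\bar v_+(-\lambda)\check R(2\lambda)=-\s(2\lambda-\eta)\bar v_+(\lambda).
\]
Here the outer components are immediate, and the inner ones are \eqref{add} with
$p=2\lambda$, $q=-\eta$ and $r=\lambda+\eta/2\pm\zeta$, where $\zeta$ is $\zeta_-$ or
$\zeta_+$. The Yang--Baxter equation implies
\[
\check R_{ab}(2\lambda)M_a(\lambda)M_b(-\lambda)=M_a(-\lambda)M_b(\lambda)\check R_{ab}(2\lambda).
\]
Placing this between $\bar v_+(-\lambda)$ and $v_-(\lambda)$ gives
$\T(\lambda)=\T(-\lambda)$.

\emph{Degree.} The shift $\lambda\to\lambda+i\pi$ replaces each of the $2\N+2$
factors $X$ in the trace by $-\sigma_0^zX\sigma_0^z$, so $\T$ is $i\pi$-periodic.
Being an even Laurent polynomial in $e^\lambda$ of degree at most $2\N+4$, it is a
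polynomial in $x$ of degree at most $\N+2$. As $\lambda\to+\infty$, the leading
part of $R$ is diagonal and that of $K_\pm$ flips the auxiliary spin. Each site
therefore contributes a factor $e^{2\lambda}/4$, and the coefficient of $x^{\N+2}$
is $2^{-\N}(b_+c_-+c_+b_-)$, as in $F$.

\emph{Two values.} At $u=0$ we have $\U_-=\prod_n\rho(\xi_n)$ and $\tr
K_+(\eta)=2\cosh\eta$. At $u=i\pi/2$ we have $K_-(u)=i\coth\zeta_-\,\sigma^z$ and
\[
R_{0n}(u-\xi_n)\sigma_0^zR_{0n}(u+\xi_n)=-\rho(u-\xi_n)\sigma_0^z,\qquad
\tr K_+(u+\eta)\sigma^z=2i\cosh\eta\coth\zeta_+ .
\]
Hence $\T=F$ at $x=\pm\cosh\eta$, and $w$ divides $\T-F$ when $\cosh\eta\neq0$. The
remainder of the division is continuous in $\eta$, so it also vanishes when
$\cosh\eta=0$.
\end{proof}

\section{SOV representations of the transfer matrix}

For $h\in\{0,1\}$ define\footnote{The points $\zeta_n^{(h)}$ of \cite{Nic} are
$-\lambda_n^{(0)}$ and $\lambda_n^{(1)}$. The sign is immaterial for the even
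function $\T$.}
\[
\lambda_n^{(0)}=\eta/2-\xi_n,\qquad\lambda_n^{(1)}=\eta/2+\xi_n,\qquad
x_n^{(h)}=\cosh2\lambda_n^{(h)},\qquad w_n^{(h)}=w(\lambda_n^{(h)}).
\]
We assume that
\begin{equation}\label{H}
\text{the $2\N$ numbers $x_n^{(h)}$ are pairwise distinct and different from $\pm\cosh\eta$.}
\end{equation}
Equivalently, modulo $i\pi$, we have $\eta\neq0$, $2\xi_n\notin\{0,\pm2\eta\}$ and
$\xi_n\pm\xi_m\notin\{0,\pm\eta\}$ for $m\neq n$. Put
\begin{equation}\label{q}
\begin{aligned}
\Delta_n&=\det K_-(\xi_n)\prod_{m\neq n}\rho(\xi_n-\xi_m)\rho(\xi_n+\xi_m),\\
q_n&=\s(\eta)^2\s(2\eta-2\xi_n)\s(2\eta+2\xi_n)\det K_+(\xi_n)\,\Delta_n .
\end{aligned}
\end{equation}
For $\h\in\{0,1\}^\N$, let $\h^{[n]}$ be $\h$ with $h_n$ replaced by $1-h_n$.

\begin{theorem}\label{thm:sov}
Assume \eqref{H} and let $\epsilon\in\{+,-\}$.

\textsf{I)} If $b_\epsilon\neq0$, then $\B_\epsilon(\lambda)$ is diagonalizable with
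simple spectrum. Its eigenvalues are
\begin{equation}\label{beta}
\beta_\h(\lambda)=b_\epsilon\s(2\lambda+\epsilon\eta)\prod_{n=1}^\N\frac{x-x_n^{(h_n)}}2,
\qquad\h\in\{0,1\}^\N .
\end{equation}
The eigencovectors $\langle\h|$ can be normalized so that, for every $K_{-\epsilon}$
with $b_{-\epsilon}=0$,
\begin{equation}\label{left}
\langle\h|\,\T(\lambda_n^{(h_n)})=\gamma_n^{(h_n)}\langle\h^{[n]}|
\qquad\text{for all $\h$ and $n$,}
\end{equation}
where the $2\N$ numbers $\gamma_n^{(h)}$ satisfy $\gamma_n^{(0)}\gamma_n^{(1)}=q_n$.

\textsf{II)} The same holds with $\C_\epsilon$ and $c_\pm$ in place of $\B_\epsilon$
and $b_\pm$.
\end{theorem}

The transformations of Lemma~\ref{lem:sym} preserve \eqref{H}, $\F$ and $q_n$; the
second one exchanges the labels $h=0$ and $h=1$. It is therefore enough to prove
\textsf{I)} for $\epsilon=-$. For the rest of this section $b_-\neq0$, and we write
$\U,\B$ for $\U_-,\B_-$. The coefficients will be
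\begin{equation}\label{gamma}
\gamma_n^{(0)}=\s(\eta)\s(2\eta-2\xi_n)k_+(-\xi_n),\qquad
\gamma_n^{(1)}=\s(\eta)\s(2\eta+2\xi_n)k_+(\xi_n)\,\Delta_n .
\end{equation}
Their product is $q_n$ when $b_+=0$. Those of the other three cases are obtained by
the substitutions of Lemma~\ref{lem:sym}.

\subsection{Reflection of the last site}

Let $\xi=\xi_\N$. A prime denotes the chain formed by the first $\N-1$ sites, so that
\begin{equation}\label{rec}
\U_0(\lambda)=R_{0\N}(u-\xi)\,\U'_0(\lambda)\,R_{0\N}(u+\xi).
\end{equation}
A superscript $r$ denotes the chain of $\N$ sites with $\xi$ replaced by $-\xi$. This
replacement exchanges $\lambda_\N^{(0)}$ and $\lambda_\N^{(1)}$. Using site $\N$ as
the auxiliary space of $\U'$, we define two operators on the quantum space:
\[
Y=\U'_\N(\eta/2-\xi),\qquad Y^r=\U'_\N(\eta/2+\xi).
\]
For a covector $\langle v|$ of the first $\N-1$ sites we write $\langle
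v,\up|=\langle v|\otimes\langle\up|$.

\begin{lemma}\label{lem:site}
The following identities hold.
\begin{itemize}
\item[\textsf{I)}] $Y\,\U(\lambda)=\U^r(\lambda)\,Y$ and $Y^rY=\Delta_\N$.
\item[\textsf{II)}] $\langle v,\up|\,\B(\lambda)=\frac12(x-x_\N^{(0)})\,
\bigl(\langle v|\B'(\lambda)\bigr)\otimes\langle\up|$.
\item[\textsf{III)}] $\T(\lambda_\N^{(0)})=\s(\eta)\s(2\eta-2\xi)\,K_{+,\N}(-\xi)\,Y$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsf{I)} The first identity is \eqref{RE} for $\U'$, in the spaces $0$ and $\N$, at
$\mu=\eta/2-\xi$. The second is \eqref{inv} for $\U'$.

\textsf{II)} Take the entry $\langle\up|_0\cdots|\dn\rangle_0$ of \eqref{rec} and use
\[
\langle\up\up|R_{0\N}(y)=\s(y+\eta)\langle\up\up|,\qquad
\langle\up\up|R_{0\N}(y)|\dn\rangle_0=0,\qquad
\langle\dn\up|R_{0\N}(y)|\dn\rangle_0=\s(y)\langle\up|_\N .
\]
Only $\B'$ contributes, with the factor $\s(u-\xi+\eta)\s(u+\xi)=\frac12(x-x_\N^{(0)})$.

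\textsf{III)} At $u=-\xi$ the last factor of \eqref{rec} is $\s(\eta)P_{0\N}$. Moving it
to the left of $\U_0'$ gives
\[
\T(\lambda_\N^{(0)})=\s(\eta)\tr_0\bigl[K_{+,0}(\eta-\xi)\check R_{0\N}(-2\xi)\bigr]\,Y .
\]
For any $2\times2$ matrix $X$,
\[
\tr_0\bigl[X_0\check R_{0\N}(y)\bigr]=
\begin{pmatrix}X_{11}\s(y+\eta)+X_{22}\s(\eta)&X_{12}\s(y)\\
X_{21}\s(y)&X_{22}\s(y+\eta)+X_{11}\s(\eta)\end{pmatrix}_{\!\N}.
\]
For $X=K_+(\eta-\xi)$ and $y=-2\xi$ this equals $\s(2\eta-2\xi)K_+(-\xi)$. The diagonal
entries follow from \eqref{add} with $p=\eta-2\xi$, $q=\eta$ and $r=\pm\zeta_+-\xi$.
\end{proof}

\subsection{The $\B$-eigenbasis and the action of the transfer matrix}

\begin{proof}[Proof of Theorem \ref{thm:sov}]
Let $L_\h$ be the space of covectors on which $\B(\lambda)$ acts as
$\beta_\h(\lambda)$.

\emph{Step 1: each $L_\h$ is a line.} We use induction on $\N$. For $\N=0$ we have
$\B=b_-\s(2\lambda-\eta)$. Let $0\neq\langle v|\in L'_{\h'}$. Part \textsf{II)} of
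Lemma~\ref{lem:site} gives the first inclusion below. The same part for the
reflected chain, followed by $Y\B=\B^rY$, gives the second:
\begin{equation}\label{two}
\langle v,\up|\in L_{(\h',0)},\qquad\langle v,\up|\,Y\in L_{(\h',1)} .
\end{equation}
The second covector is non-zero, because its component with last spin down is
\[
\langle v|\B'(\lambda_\N^{(0)})=b_-\s(-2\xi)\prod_{m<\N}\frac{x_\N^{(0)}-x_m^{(h_m)}}2\;\langle v|\neq0
\]
by \eqref{H}. Thus all $2^\N$ spaces $L_\h$ are non-zero. The functions $\beta_\h$ are
distinct, so these spaces are lines and they span the dual space. The induction also
shows that $\langle0|=\langle\up\cdots\up|$ spans $L_{(0,\dots,0)}$.

\emph{Step 2: the action of $\T$.} Let $h_n=0$ and $0\neq\langle\psi|\in L_\h$. We
claim that there is a non-zero $\langle\psi^\sharp|\in L_{\h^{[n]}}$, independent of
$K_+$, such that whenever $b_+=0$
\begin{equation}\label{pair}
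\langle\psi|\,\T(\lambda_n^{(0)})=\gamma_n^{(0)}\langle\psi^\sharp|,\qquad
\langle\psi^\sharp|\,\T(\lambda_n^{(1)})=\gamma_n^{(1)}\langle\psi| .
\end{equation}
By the Yang--Baxter equation,
\[
\check R_{m,m+1}(\xi_m-\xi_{m+1})\,\U(\lambda)
=\U(\lambda)\big|_{\xi_m\leftrightarrow\xi_{m+1}}\,\check R_{m,m+1}(\xi_m-\xi_{m+1}),
\]
and this $\check R$ is invertible by \eqref{elem} and \eqref{H}. So a similarity
transformation, independent of $\lambda$ and $K_+$, moves $\xi_n$ to the last site.
Formulae \eqref{beta} and \eqref{gamma} do not depend on the order of the sites. We
may therefore assume $n=\N$.

By Step 1, $\langle\psi|=\langle v,\up|$ for some $\langle v|$, and we take
$\langle\psi^\sharp|=\langle\psi|Y$. The condition $b_+=0$ says that
$\langle\up|K_+(y)=k_+(y)\langle\up|$. Hence part \textsf{III)} of the lemma is the
first relation in \eqref{pair}. For the second we use \textsf{I)}, and \textsf{III)}
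for the reflected chain:
\[
\langle\psi|\,Y\,\T(\lambda_\N^{(1)})=\langle\psi|\,\T^r(\lambda_\N^{(1)})\,Y
=\s(\eta)\s(2\eta+2\xi)k_+(\xi)\langle\psi|\,Y^rY=\gamma_\N^{(1)}\langle\psi| .
\]

\emph{Step 3: normalization.} Let $S_n$ be the operator
$\T(\lambda_n^{(0)})/\gamma_n^{(0)}$ for the particular boundary $\zeta_+=i\pi/2$,
$b_+=c_+=0$. For this boundary $k_+(y)=\cosh y$, so $\gamma_n^{(0)}\neq0$ by
\eqref{H}. The $S_n$ commute, and $\langle\psi^\sharp|=\langle\psi|S_n$ by
\eqref{pair}. Therefore
\begin{equation}\label{basis}
\langle\h|=\langle0|\prod_{n=1}^\N S_n^{h_n}
\end{equation}
spans $L_\h$, and $\langle\h|^\sharp=\langle\h^{[n]}|$ when $h_n=0$. Now \eqref{pair} is
\eqref{left}.
\end{proof}

\section{The right basis and the decomposition of the identity}

From now on we are in any one of the four cases of Theorem~\ref{thm:sov}, with the
other boundary matrix triangular as required there. By Lemma~\ref{lem:form} and
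\eqref{H}, Lagrange interpolation gives, for all $\tau\in\F$ and $\kk\in\{0,1\}^\N$,
\begin{equation}\label{lag}
\T(\lambda)-\tau(\lambda)=\sum_{m=1}^\N\frac{w(\lambda)}{w_m^{(k_m)}}
\prod_{l\neq m}\frac{x-x_l^{(k_l)}}{x_m^{(k_m)}-x_l^{(k_l)}}\;
\Bigl(\T(\lambda_m^{(k_m)})-\tau(\lambda_m^{(k_m)})\Bigr).
\end{equation}
Define the vectors $|\h\rangle$ by duality:
\begin{equation}\label{id}
\langle\kk|\h\rangle=\frac{\delta_{\kk,\h}}{V_\h},\qquad
V_\h=\prod_{l<m}\bigl(x_m^{(h_m)}-x_l^{(h_l)}\bigr),\qquad\text{so that}\qquad
\mathbb I=\sum_\h V_\h\,|\h\rangle\langle\h| .
\end{equation}
They form the right eigenbasis of $\B_\epsilon$, or of $\C_\epsilon$. With this
normalization the right action is separated as well.

\begin{proposition}\label{prop:right}
For all $\h$ and $n$,
\begin{equation}\label{right}
\T(\lambda_n^{(h_n)})\,|\h\rangle=\frac{w_n^{(h_n)}}{w_n^{(1-h_n)}}\,
\gamma_n^{(1-h_n)}\,|\h^{[n]}\rangle .
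\end{equation}
\end{proposition}

\begin{proof}
We pair both sides with $\langle\kk|$. If $k_n=h_n$, both vanish, the left side by
\eqref{left}. If $k_n\neq h_n$, insert \eqref{lag} with $\tau=F$ and
$\lambda=\lambda_n^{(h_n)}$. The scalar terms drop out since
$\langle\kk|\h\rangle=0$. By \eqref{left}, the $m$-th term contributes only if
$\kk^{[m]}=\h$, which forces $m=n$ and $\kk=\h^{[n]}$. In that case the product over
$l$ equals $V_\h/V_\kk$. The result is
$(w_n^{(h_n)}/w_n^{(k_n)})\,\gamma_n^{(k_n)}/V_\kk$, as required.
\end{proof}

\noindent\textbf{Remark.} These are the bases of \cite{Nic}, so \eqref{id} is
Sklyanin's measure as computed there. Consider the case of $\B_-$. The bases do not
depend on $K_+$, so we may take $b_+=c_+=0$ and $\zeta_+=\eta-\xi_n$ in \eqref{left},
or $\zeta_+=-\eta-\xi_n$ in \eqref{right}. Then only one entry of $K_+$ survives in
the trace, and we find
\begin{align*}
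\langle\h|\,\mathcal A_-(\lambda_n^{(0)})&=\s(\eta)\s(\eta-2\xi_n)\langle\h^{[n]}| &&(h_n=0),\\
\mathcal D_-(\lambda_n^{(1)})\,|\h\rangle&=-\s(\eta)\s(\eta+2\xi_n)|\h^{[n]}\rangle &&(h_n=1).
\end{align*}
Each $S_n$ changes the number of down spins by at most one, so \eqref{basis} and
\eqref{id} give $|1,\dots,1\rangle\propto|\dn\cdots\dn\rangle$. In \cite{Nic} the bases
are generated from $\langle0|$ and $|\dn\cdots\dn\rangle$ by these same two operators.
Up to overall constants they are therefore $\prod_n\nu_n^{-h_n}\langle\h|$ and
$\prod_n\nu_n^{h_n}|\h\rangle$, where
\[
\nu_n=(-1)^\N g(-\xi_n)\prod_{m\neq n}\s(\eta-\xi_n-\xi_m)\s(\eta-\xi_n+\xi_m)
\]
and $g(y)g(-y)=\det K_-(y)$ is the factorization chosen in that paper. This rescaling
replaces $\gamma_n^{(0)},\gamma_n^{(1)}$ by $\nu_n\gamma_n^{(0)},\gamma_n^{(1)}/\nu_n$,
which are the coefficients of the discrete Baxter equations of \cite{Nic}.

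\section{Characterization of the transfer matrix spectrum}

\subsection{Eigenvalues and eigenstates}

For $\tau\in\F$ put
\[
\Theta_n=\begin{pmatrix}\tau(\lambda_n^{(0)})&-\gamma_n^{(0)}\\
-\gamma_n^{(1)}&\tau(\lambda_n^{(1)})\end{pmatrix}.
\]

\begin{theorem}\label{thm:spec}
Assume \eqref{H}. Suppose that, for some $\epsilon$, either $b_\epsilon\neq0=b_{-\epsilon}$
or $c_\epsilon\neq0=c_{-\epsilon}$.

\textsf{I)} The eigenvalues of $\T(\lambda)$ are exactly the functions $\tau\in\F$ such
that
\begin{equation}\label{quad}
\tau(\lambda_n^{(0)})\,\tau(\lambda_n^{(1)})=q_n,\qquad n=1,\dots,\N .
\end{equation}

\textsf{II)} Suppose also that, for each $n$, at least one of $\det K_+(\xi_n)$ and
$\det K_-(\xi_n)$ is non-zero. Then the spectrum is simple. The right and left
eigenstates with eigenvalue $\tau$ are, up to normalization,
\begin{equation}\label{states}
|\tau\rangle=\sum_\h\prod_{n=1}^\N Q_n^{(h_n)}\;V_\h\,|\h\rangle,\qquad
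\langle\tau|=\sum_\h\prod_{n=1}^\N\bar Q_n^{(h_n)}\;V_\h\,\langle\h| ,
\end{equation}
where the column $(Q_n^{(0)},Q_n^{(1)})^t$ spans the kernel of $\Theta_n$ and the row
$(\bar Q_n^{(0)}/w_n^{(0)},\bar Q_n^{(1)}/w_n^{(1)})$ spans its left kernel. In
particular, when $q_n\neq0$,
\[
\frac{Q_n^{(1)}}{Q_n^{(0)}}=\frac{\tau(\lambda_n^{(0)})}{\gamma_n^{(0)}},\qquad
\frac{\bar Q_n^{(1)}}{\bar Q_n^{(0)}}=\frac{\s(2\xi_n+2\eta)}{\s(2\xi_n-2\eta)}\,
\frac{\tau(\lambda_n^{(0)})}{\gamma_n^{(1)}} .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:form} we need only consider $\tau\in\F$. Identify a vector
$|\psi\rangle$ with its wave function $\Psi(\h)=\langle\h|\psi\rangle$, an element of
$(\mathbb C^2)^{\otimes\N}$. By \eqref{lag} with $\kk=\h$, the covector
$\langle\h|(\T(\lambda)-\tau(\lambda))$ annihilates $|\psi\rangle$ for all $\lambda$ if
and only if it does so at the $\N$ points $\lambda_n^{(h_n)}$. So by \eqref{left} the
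eigenvalue equation is equivalent to
\[
\tau(\lambda_n^{(h_n)})\Psi(\h)=\gamma_n^{(h_n)}\Psi(\h^{[n]})\qquad\text{for all $\h$ and $n$.}
\]
This says that $\Theta_n$, acting on the $n$-th tensor factor, annihilates $\Psi$. The
eigenspace of $\tau$ is therefore
\[
\ker\Theta_1\otimes\dots\otimes\ker\Theta_\N .
\]
It is non-zero exactly when every $\det\Theta_n$ vanishes, which proves \textsf{I)}.

For a covector $\langle\phi|$ we argue in the same way with \eqref{right}. It is an
eigencovector if and only if $\langle\phi|\h\rangle/\prod_nw_n^{(h_n)}$ lies in the
tensor product of the left kernels of the $\Theta_n$.

In view of \eqref{id}, part \textsf{II)} follows once we know that $\Theta_n\neq0$. By
Lemma~\ref{lem:sym} it is enough to check this for the coefficients \eqref{gamma}. If
$\gamma_n^{(0)}=0$, then $k_+(-\xi_n)=0$ by \eqref{H}. Hence $\det K_+(\xi_n)=0$, and so
$\det K_-(\xi_n)\neq0$. Also $k_+(\xi_n)\neq0$, because $\s(2\xi_n)\neq0$. Thus
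$\gamma_n^{(1)}\neq0$.
\end{proof}

\subsection{On the hypotheses}\label{sec:hyp}

The only condition on the inhomogeneities printed in \cite{Nic} is
$\xi_n\neq\xi_m+r\eta$ for $m\neq n$ and $r\in\{0,\pm1\}$.\footnote{The conditions with
$-\xi_m$ in place of $\xi_m$ appear in \cite{KMN}.} The proof there uses more. It needs
the eigenvalues \eqref{beta} to be distinct, and it divides by
$x_n^{(h)}-x_m^{(k)}$ and by $x_n^{(h)}\mp\cosh\eta$; together these requirements are
\eqref{H}. It also takes both coefficients of each discrete Baxter equation to be
non-zero. That means $q_n\neq0$, which is stronger than our assumption in
Theorem~\ref{thm:spec}\,\textsf{II)}.

The following examples, with $b_+=0\neq b_-$, show that such conditions are needed.
They have $\N=1$, so the printed condition is empty.

\begin{itemize}
\item[a)] For any $\N$ and any inhomogeneities, repeating the computation of
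Lemma~\ref{lem:site}\,\textsf{II)} with the last spin down shows that $\B_-$ is
triangular in the spin basis, with diagonal entries $\beta_\h$. Since the
$\B_-(\lambda)$ commute by \eqref{RE}, the family is diagonalizable with simple
spectrum exactly when these $2^\N$ functions are distinct. This fails for $\N=1$ and
$\xi_1=0$.

\item[b)] If $\xi_1=\eta$, then $q_1=0$ and every $\tau\in\F$ vanishes at
$\lambda_1^{(0)}$. So \eqref{quad} has infinitely many solutions in $\F$.

\item[c)] Let \eqref{H} hold and take $\zeta_+=\xi_1$. Choose $c_-$ so that $\det
K_-(\xi_1)=0$, and $c_+$ so that $c_+b_-\s(2\xi_1)^2=-k_+(\xi_1)k_-(\xi_1)$. Then
$K_+(-\xi_1)K_-(-\xi_1)=0$, so $\T(\lambda_1^{(0)})=0$ by
Lemma~\ref{lem:site}\,\textsf{III)}. By \eqref{lag}, $\T(\lambda)$ is a multiple of the
identity, and its spectrum is not simple.
\end{itemize}

\section{Conclusion and outlook}

The diagonalization of $\B_\pm$ and $\C_\pm$, the separation of variables, and the
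complete left and right spectrum of the transfer matrix all follow from
Lemma~\ref{lem:site} and Lagrange interpolation. The relation
$\gamma_n^{(0)}\gamma_n^{(1)}=q_n$, which is usually obtained from the quantum
determinant or from fusion, here comes from reflecting a site twice. The determinant
formula of \cite{Nic} for the pairing of two states of the form \eqref{states} also
follows, by the same argument as there: \eqref{id} and the multilinearity of the
Vandermonde determinant give
\[
\sum_\h V_\h\prod_{n=1}^\N\bar Q_n^{(h_n)}Q_n^{(h_n)}
=\det_{1\le n,m\le\N}\Bigl(\sum_{h=0}^1\bar Q_n^{(h)}Q_n^{(h)}\bigl(x_n^{(h)}\bigr)^{m-1}\Bigr).
\]

The triangularity of the second boundary matrix was used only to make $\langle\up|$ an
eigencovector of it. Parts \textsf{I)} and \textsf{III)} of Lemma~\ref{lem:site} hold
for arbitrary boundaries. It is natural to ask whether a gauge-transformed version of
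part \textsf{II)} would shorten in the same way the treatment of two general
boundaries in \cite{FKN}. We have not pursued this here.

\end{document}
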